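\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title{Prescribed singularities and K\"ahler embeddings for ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
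We determine, up to a constant depending only on the dimension, which isolated analytic singularities can be carried by a singular positive metric of an ample line bundle $L$. There is one obstruction in each dimension $j$: the $j$th Lelong number is bounded by the degrees of $j$-dimensional subvarieties divided by their multiplicities. In top dimension the result is asymptotically sharp. If the lower Lelong numbers are small, then any collection of singularities of total Monge--Amp\`ere mass at most $(1-\epsilon)(L^n)$ occurs, whatever their shapes, and the required smallness is uniform over all polarized manifolds. We deduce a criterion for K\"ahler embeddings of ellipsoids and polydiscs. It is a K\"ahler counterpart of Guth's theorem, in which the intermediate obstructions, absent from symplectic geometry, all appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n\geq 2$. The Seshadri constant measures how strong an isotropic isolated pole a singular positive metric of $L$ can have. Equivalently, it measures how large a multiple of the Fubini--Study form fits into $(X,L)$. Witt Nystr\"om \cite{WN} observed that this test usually sees only part of the volume of $L$. He constructed a canonical growth condition on the tangent space which sees all of it, and showed that K\"ahler forms of slower growth fit into $(X,L)$. He also pointed out that slower growth is not necessary, since the embeddings may scale different directions at different rates.

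In this paper we allow arbitrary holomorphic coordinates and ask for conditions that are both necessary and sufficient. We treat singularities of any shape, and find that $n$ numbers on each side decide the question up to a dimensional constant. The numbers attached to $L$ can be estimated from the canonical growth condition at a very general point.

\subsection{Prescribed singularities: toric case}

Consider a Delzant polytope $\Delta$ in the positive orthant, with a standard corner at the origin. A monomial singularity at the corresponding fixed point is described by the region below its Newton polyhedron. To give a torus-invariant metric this singularity one cuts that region out of $\Delta$. This requires one shape to be contained in the other, which amounts to infinitely many inequalities. Our results say that almost all of this information is lost once the point and the coordinates are free to move.

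\subsection{Prescribed singularities: general case}

By a \emph{singularity} we mean a germ at $0\in\C^n$ of the form
$$\varphi=c\ln\big(|f_1|^2+\dots+|f_N|^2\big),$$
where $c>0$ and the holomorphic germs $f_l$ generate an ideal $\fa$ with an isolated zero at the origin. For $1\leq j\leq n$ its $j$th Lelong number is
$$e_j(\varphi):=c^j\,e(\fa\cO_{H,0}),$$
where $H$ is a general linear subspace of dimension $j$ and $e$ denotes Samuel multiplicity. This is the mass at $0$ of $(dd^c\varphi)^j\wedge(dd^c\ln|z|^2)^{n-j}$. Thus $e_1$ is the usual Lelong number and $e_n$ is the residual Monge--Amp\`ere mass.

\begin{definition}
A \emph{placement} is a finite collection of germs of biholomorphisms $g_i:(\C^n,0)\to(X,p_i)$, with the points $p_i$ distinct. Singularities $\varphi_1,\dots,\varphi_r$ \emph{occur in $L$} if there are a placement and a singular positive metric $\psi$ of $L$ such that $\psi\circ g_i=\varphi_i+O(1)$ near $0$ for every $i$.
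\end{definition}

Equality is the essential requirement here. If $\sum e_n(\varphi_i)<(L^n)$, then a dimension count, or Demailly's mass concentration \cite{Dem}, gives a metric which is at least as singular as the $\varphi_i$. Its singularities need not be isolated, however.

On the side of $L$ we use the numbers
$$\rho_j(L):=\sup_{p\in X}\ \inf_{V\ni p}\ \frac{(L^j\cdot V)}{\mult_pV},\qquad 1\leq j\leq n,$$
where $V$ runs over the irreducible subvarieties of dimension $j$ through $p$. So $\rho_1(L)$ is the Seshadri constant at a very general point, and $\rho_n(L)=(L^n)$.

\subsection{Main results}

\begin{customthm}{A}\label{A}
\textup{(i)} If $\varphi_1,\dots,\varphi_r$ occur in $L$, then
$$e_j(\varphi_i)\leq\rho_j(L)\ \text{ for all $i$ and all $j<n$},\qquad \sum_i e_n(\varphi_i)\leq (L^n).$$
\textup{(ii)} For every $\epsilon\in(0,1)$ there is a $\delta>0$, depending only on $n$ and $\epsilon$, such that $\varphi_1,\dots,\varphi_r$ occur in $L$ whenever
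$$e_j(\varphi_i)\leq\delta\rho_j(L)\ \text{ for all $i$ and all $j<n$},\qquad \sum_i e_n(\varphi_i)\leq(1-\epsilon)(L^n).$$
The metric can be taken strictly positive, and smooth away from the points $p_i$.
\end{customthm}

The constant $\delta$ is explicit, and is a fixed power of $\epsilon$ times a dimensional constant. It does not depend on $X$, on $L$, on $r$, or on the ideals. For one singularity we get a formula for its generic Seshadri constant.

\begin{corollary}
There is a $\delta_n>0$ such that for every $(X,L)$ and every singularity $\varphi$,
$$\delta_n\min_{1\leq j\leq n}\Big(\frac{\rho_j(L)}{e_j(\varphi)}\Big)^{1/j}\leq\ \sup\{c: c\varphi\text{ occurs in }L\}\ \leq\min_{1\leq j\leq n}\Big(\frac{\rho_j(L)}{e_j(\varphi)}\Big)^{1/j}.$$
\end{corollary}

The sequence $1,e_1,\dots,e_n$ is log-convex by the inequalities of Teissier and Rees--Sharp \cite[\S1.6]{Laz}. Also $\rho_j(L)\geq\rho_1(L)^j\geq n^{-j}$, by \cite[Prop.~5.1.9]{Laz} and \cite{EKL}. This gives two simple sufficient conditions.

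\begin{corollary}
Singularities of total mass at most $(1-\epsilon)(L^n)$ occur in $L$ in each of the following cases:
\begin{enumerate}
\item every $e_{n-1}(\varphi_i)$ is below a positive constant depending only on $n$ and $\epsilon$;
\item every $e_1(\varphi_i)$ is below a positive constant depending only on $n$, $\epsilon$ and $(L^n)$.
\end{enumerate}
\end{corollary}

We next turn to K\"ahler embeddings. Extending the definition in \cite{WN} to several forms, we say that K\"ahler forms $\omega_1,\dots,\omega_r$ on $\C^n$ \emph{fit into $(X,L)$} if the following holds. For each $R>0$ there is a K\"ahler form $\omega\in c_1(L)$ such that the balls $(B_R,\omega_i)$ have disjoint holomorphic isometric embeddings into $(X,\omega)$. For $0<a_1\leq\dots\leq a_n$ put
$$\phi_a:=\ln\big(1+|z_1|^{2a_1}+\dots+|z_n|^{2a_n}\big),\qquad e_j(a):=a_1\cdots a_j.$$
The growth condition $\phi_a+O(1)$ has the same moment simplex as the symplectic ellipsoid with areas $a_1,\dots,a_n$.

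\begin{customthm}{B}\label{B}
\textup{(i)} If a K\"ahler form $dd^c\phi$ with $\phi\geq\phi_a+O(1)$ fits into $(X,L)$, then $e_j(a)\leq\rho_j(L)$ for all $j\leq n$.

\textup{(ii)} For every $\epsilon\in(0,1)$ there is a $\delta=\delta(n,\epsilon)>0$ such that K\"ahler forms $dd^c\phi_i$ with $\phi_i\leq\phi_{a^i}+O(1)$ fit into $(X,L)$ whenever
$$e_j(a^i)\leq\delta\rho_j(L)\ \text{ for all $i$ and all $j<n$},\qquad \sum_i e_n(a^i)\leq(1-\epsilon)(L^n).$$
\end{customthm}

The form $\omega_a:=\sum a_j\,dd^c\ln(1+|z_j|^2)$ makes $\C^n$ symplectomorphic to the polydisc with areas $a_j$. Its potential lies between $\phi_a$ and $\phi_{na}$ up to bounded terms.

\begin{corollary}
If $\omega_a$ fits into $(X,L)$, then $a_1\cdots a_j\leq\rho_j(L)$ for all $j\leq n$. Conversely, there is a $\delta_n>0$ such that $\omega_a$ fits if $a_1\cdots a_j\leq\delta_n\rho_j(L)$ for all $j\leq n$.
\end{corollary}

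For example, let $X=(\mathbb{P}^1)^n$, and let $L$ have degrees $d_1\leq\dots\leq d_n$. Then $e_j(d)\leq\rho_j(L)\leq j!\,e_j(d)$, so all the partial products have to be compared. Guth \cite{Guth} proved that for symplectic embeddings of polydiscs only $j=1$ and $j=n$ matter, up to a dimensional constant. Thus, for a fixed small $c$ and all large $N$, the polydisc with areas $(c,N,N)$ embeds symplectically when $d=(1,1,N^2)$, but its K\"ahler form does not fit.

The sufficient conditions come from an interpolation theorem. For a finite scheme $Z$ supported at $0\in\C^n$, let $\ell_j(Z)$ be the length of its intersection with a general linear subspace of dimension $j$.

\begin{customthm}{C}\label{C}
For every $\epsilon\in(0,1)$ there are $\delta=\delta(n,\epsilon)>0$ and $k_0=k_0(X,L,\epsilon)$ with the following property. Let $k\geq k_0$, and let $Z_1,\dots,Z_r$ be finite schemes supported at $0\in\C^n$ such that
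$$j!\,\ell_j(Z_i)\leq\delta k^j\rho_j(L)\ \text{ for all $i$ and all $j<n$},\qquad n!\sum_i\ell_n(Z_i)\leq(1-\epsilon)k^n(L^n).$$
Then for some placement, $\bigsqcup g_i(Z_i)$ imposes independent conditions on $H^0(X,kL)$.
\end{customthm}

We do not reach $\epsilon=0$ in these theorems, and we make no claim that our value of $\delta$ is optimal.

\subsection{Big line bundles}

Let $L$ be big. Its infinitesimal Okounkov body, taken at a very general point and flag and normalized as in \cite{WN}, meets the coordinate axes in segments $[0,b_j]$ with $b_1\leq\dots\leq b_n$. By \cite[Thm.~C$'$]{WN} the canonical growth condition determines these numbers. For ample $L$ we will see that $\rho_j(L)\leq n!\,b_1\cdots b_j$. The following statement therefore contains Theorems \ref{A}(ii) and \ref{C}.

\begin{customthm}{D}\label{D}
Theorems \ref{A}\textup{(ii)} and \ref{C} hold for big $L$, with $\rho_j(L)$ replaced by $b_1\cdots b_j$ and $(L^n)$ by $\vol(L)$. The points $p_i$ lie in the ample locus $\Amp(L)$, and the metric is smooth on $\Amp(L)\setminus\{p_1,\dots,p_r\}$.
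\end{customthm}

\subsection{Outline of proofs}

Give the coordinates positive weights $w_1\geq\dots\geq w_n$. A finite scheme then degenerates to a staircase of monomials, and the sections of $kL$ degenerate to the monomials in an Okounkov body. It is enough to find weights for which the staircase lies inside the body. We will make both of them close to simplices.

In general coordinates, each of the two shapes minimizes the mean weight among all competing sets of monomials. The minimum is therefore a concave function of $w$, and its gradient is the barycenter of the shape. Nonlinear changes of coordinates show that the shape is stable under exchanging one variable for a power of another. By the Brunn--Minkowski inequality, this stability bounds one coordinate of the barycenter by its value for a simplex.

We integrate these bounds, in $w_n$ for the scheme and in $w_1$ for the line bundle. In both cases the mean weight turns out to be that of a simplex, up to an error. For the scheme the error comes from $w_n=0$, where the problem becomes one about hyperplane sections. This is how the lower Lelong numbers enter.

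\subsection{Related work}

The link between isotropic poles and balls goes back to McDuff--Polterovich \cite{MP}. Coman--Guedj \cite{CG} studied quasi-psh functions with isolated poles on compact manifolds. Embeddings from Okounkov bodies were constructed by Kaveh \cite{Kaveh} and Witt Nystr\"om \cite{WN2}, and Evans \cite{Evans} relates weighted Seshadri constants to ellipsoids.

For $r$ equal isotropic poles, K\"uchle \cite{Kuchle} proved that the volume bound is asymptotically attained as $r\to\infty$. OpenAI \cite{OAI} recently proved that it is attained exactly for large $r$. Ito \cite{Ito} explains that proof through Okounkov bodies and compressions. He gives a threshold in terms of a very ample multiple of $L$, and also sufficient conditions for a weighted Seshadri constant at one point to be maximal. Those results are exact, and ours do not imply them. Theorem \ref{A} concerns arbitrary ideals and all the obstructions at once, with constants independent of $(X,L)$.

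Interpolation for schemes of bounded size is the subject of Alexander--Hirschowitz \cite{AH}. The idea of embedding a given finite scheme by general local coordinates appears in Shustin \cite{Shustin}, who bounded the regularity of a general planar embedding by a constant times the square root of the length.

Several of our tools are borrowed. Lemma \ref{exchange} adapts the argument behind Galligo's theorem that generic initial ideals are Borel-fixed \cite[\S15.9]{Eis}. It is also close in spirit to the differentiation in \cite{EKL}. The shape of the generic infinitesimal Okounkov body, and its relation to the successive minima of Ambro--Ito \cite{AI}, are due to Fulger--Lozovanu \cite{FL}. Proposition \ref{rho} is a variant of their results. Passing from sections to their initial monomials in interpolation problems is the method of \cite{Ito13}.

\section{Preliminaries}

\subsection{Singular positive metrics}

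We write metrics additively and put $dd^c=(i/2\pi)\partial\bar\partial$. A singular positive metric is given locally by psh functions. It is strictly positive if its curvature dominates a K\"ahler form. A big line bundle has a strictly positive singular metric which is smooth on $\Amp(L)$ \cite{Bou}.

We fix a regularized maximum $\widetilde\max(x,y)$. It is smooth, convex and nondecreasing in each variable, commutes with adding the same number to $x$ and $y$, and equals $\max(x,y)$ when $|x-y|\geq1$. Applied to two strictly positive metrics it gives a strictly positive metric.

\subsection{Weights and Okounkov bodies}\label{okounkov}

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\Z^n$. For $w\in\R_{>0}^n$ put $|w|:=\sum w_j$ and
$$\Sigma_w(\lambda):=\{y\in\R^n_{\geq0}:w\cdot y\leq\lambda\}.$$
This simplex has volume $\lambda^n/(n!\,w_1\cdots w_n)$, and the mean of $w\cdot y$ over it is $n\lambda/(n+1)$.

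The \emph{$w$-order} on $\Z^n$ first compares $w\cdot\alpha$, and breaks ties lexicographically, with $\mathbf e_1>\dots>\mathbf e_n$ in the lexicographic order. It is additive, and each element of $\N^n$ has finitely many predecessors in $\N^n$. A subset of $\N^n$ or $\R^n_{\geq0}$ is a \emph{down-set} if it is stable under decreasing coordinates.

Let $L$ be big. Fix local coordinates at a point of $\Amp(L)$ and a local trivialization. Let $A_k\subset\N^n$ be the set of least exponents, for the $w$-order, of the nonzero sections of $kL$. The Okounkov body $\Delta$ is the closure of $\bigcup_k A_k/k$. We use the following facts (see \cite{KK,LM,BouOk}).
\begin{enumerate}
\item[(O1)] $\Delta$ is a convex body of volume $\vol(L)/n!$.
\item[(O2)] If $K$ is a compact subset of the interior of $\Delta$, then $kK\cap\Z^n\subset A_k$ for all large $k$.
\end{enumerate}
In particular, the barycenter of $A_k/k$ converges to that of $\Delta$.

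\subsection{Greedy bases}

Let $\mathbb K$ be a field of characteristic zero, and let $(v_\alpha)_{\alpha\in\N^n}$ span $\mathbb K^\ell$. We call $S\subset\N^n$ a basis if $(v_\alpha)_{\alpha\in S}$ is a basis. The \emph{greedy basis} for the $w$-order is
$$B:=\{\alpha: v_\alpha\notin\operatorname{span}(v_\beta:\beta<\alpha)\}.$$
Every initial segment of $\N^n$ contains at least as many elements of $B$ as of any other basis $S$. So the $m$th smallest element of $B$ is at most the $m$th smallest element of $S$. Consequently $B$ minimizes both the maximum and the mean of $w\cdot\alpha$ among all bases, and
\begin{equation}\label{sum}
\sum_{\alpha\in S}\alpha>\sum_{\alpha\in B}\alpha\qquad\text{for every basis }S\neq B.
\end{equation}

\begin{lemma}\label{exchange}
Let $\xi\in\Z^n$ be positive in the $w$-order. Suppose that a derivation $\partial$ of $\mathbb K$, acting coordinatewise, satisfies $\partial v_\alpha=c_\alpha v_{\alpha+\xi}$ for all $\alpha$. Here $c_\alpha\in\Z$, and $c_\alpha=0$ if $\alpha+\xi\notin\N^n$. If $c_\alpha\neq0$ and $\alpha+\xi\in B$, then $\alpha\in B$.
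\end{lemma}

\begin{proof}
Suppose $\alpha\notin B$, and let $S$ be obtained from $B$ by replacing $\alpha+\xi$ with $\alpha$. By \eqref{sum}, $\det(v_\sigma)_{\sigma\in S}=0$. Apply $\partial$. We obtain a sum over $\sigma\in S$ of $c_\sigma$ times the determinant in which $\sigma$ is replaced by $\sigma+\xi$. In each term the indices have the same sum as those of $B$. By \eqref{sum}, the term vanishes unless its set of indices is $B$, and this happens only for $\sigma=\alpha$. Hence $c_\alpha\det(v_\beta)_{\beta\in B}=0$, a contradiction.
\end{proof}

\subsection{An estimate for barycenters}

\begin{lemma}\label{BM}
Let $\Omega\subset\R^n_{\geq0}$ be compact, let $u\in\R^n_{>0}$, and suppose $\vol\Omega=\vol\Sigma_u(\lambda)>0$. Fix an index $m$ and a number $h\geq0$. Assume that for all $y\in\R^n_{\geq0}$ and $s\geq h$,
\begin{equation}\label{move}
y+(s/u_m)\mathbf e_m\in\Omega\quad\Longrightarrow\quad y+\Sigma_u(s-h)\subset\Omega.
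\end{equation}
Then the mean of $u_my_m$ over $\Omega$ is at most $h+\lambda/(n+1)$.
\end{lemma}

\begin{proof}
Let $\Omega_s$ be the set of $y\in\R^n_{\geq0}$ satisfying the left side of \eqref{move}. It is a translate of $\Omega\cap\{u_my_m\geq s\}$. For $s\geq h$ we have $\Omega_s+\Sigma_u(s-h)\subset\Omega$, so the Brunn--Minkowski inequality gives
$$\frac{\vol\Omega_s}{\vol\Omega}\leq\Big(1-\frac{s-h}{\lambda}\Big)_+^n.$$
The mean in question is the integral of the left side over $s\geq0$.
\end{proof}

\section{The necessary conditions}

\begin{proof}[Proof of Theorem \ref{A}\textup{(i)}]
Let $\psi$ realize the singularities $\varphi_i$, with coefficients $c_i$ and ideals $\fa_i$. We regard $\fa_i$ as an ideal at $p_i$. The metric $\psi$ is bounded near small spheres around the $p_i$. Outside these spheres, replace it by its maximum with a smooth positive metric minus a large constant. We may thus assume that $\psi$ is locally bounded away from the $p_i$.

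Let $\pi:Y\to X$ be a log resolution of the ideals which is an isomorphism away from the $p_i$, and write $\fa_i\cO_Y=\cO_Y(-D_i)$. Then $\psi$ induces a locally bounded positive metric of $\pi^*L-\sum c_iD_i$, so this class is nef. Let $V$ be an irreducible subvariety of dimension $j\geq1$. Intersecting with its strict transform gives
$$(L^j\cdot V)\geq\sum_{p_i\in V}c_i^j\,e(\fa_i\cO_{V,p_i})$$
by \cite[\S4.3]{Ful}. The choice $V=X$ gives the volume inequality.

Now fix $p=p_i\in V$ and $\fa=\fa_i$. Let $f_1,\dots,f_j$ be general linear combinations of generators of $\fa$. They generate a reduction of $\fa\cO_{V,p}$, and they define a complete intersection germ $\Gamma$ of dimension $n-j$. The multiplicity of $\Gamma$ is its intersection number with a general $j$-plane $H$, which is at least $e(\fa\cO_{H,p})$. By \cite[Thm.~12.4]{Ful},
$$e(\fa\cO_{V,p})=(\Gamma\cdot V)_p\geq\mult_p\Gamma\cdot\mult_pV\geq e(\fa\cO_{H,p})\mult_pV.$$
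So $e_j(\varphi_i)\leq(L^j\cdot V)/\mult_pV$ for every $V$ through $p$.
\end{proof}

\section{Finite schemes in general coordinates}\label{schemes}

Let $Z_1,\dots,Z_r$ be nonempty finite schemes supported at $0\in\C^n$, and let $Z$ be their disjoint union. Put $Q=\prod_i\cO_{Z_i}$ and $\ell=\dim Q$. Fix weights $w_1\geq\dots\geq w_n>0$.

\begin{definition}
Let $M(Z,w)$ be the least $\lambda$ such that, for some $x=(x_1,\dots,x_n)\in Q^n$, the monomials $x^\alpha$ with $w\cdot\alpha\leq\lambda$ span $Q$. Put
$$\Lambda(Z,w):=(n!\,\ell\,w_1\cdots w_n)^{1/n}.$$
\end{definition}

Thus $\Sigma_w(\Lambda(Z,w))$ has volume $\ell$, and $\Lambda(Z,w)$ is the value of $M(Z,w)$ suggested by a dimension count.

\begin{proposition}\label{primal}
Let $0<\eta\leq1/n$, and define $\kappa$ by $5n\sqrt\kappa=\eta(\eta/4)^n$. If $w_n\leq\kappa w_{n-1}$, then
$$M(Z,w)\leq(1+2\eta)\Lambda(Z,w)+\frac{4n}{\kappa}\Big(|w|+3n\max_i\sum_{j=1}^{n-1}\big(j!\,\ell_j(Z_i)\,w_1\cdots w_j\big)^{1/j}\Big).$$
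\end{proposition}

The proof occupies the rest of this section. We keep $w'=(w_1,\dots,w_{n-1})$ fixed and vary the last weight. For $0<t\leq w_n$ write
$$w(t)=(w',t),\qquad M(t)=M(Z,w(t)),\qquad\Lambda(t)=\Lambda(Z,w(t)).$$
Note that $\Lambda(t)$ is a constant times $t^{1/n}$.

\subsection{The staircase}

Let $\mathbb K$ be the function field of the affine space $Q^n$, and let $x_1,\dots,x_n\in Q\otimes\mathbb K$ be the tautological elements. The vectors $v_\alpha=x^\alpha$ span $Q\otimes\mathbb K$, since $Z$ embeds in $\C^n$. A set of exponents is a basis over $\mathbb K$ exactly when it gives a basis of $Q$ at some point of $Q^n$.

Let $B_t$ be the greedy basis for $w(t)$. It is a down-set, because a relation expressing $x^\alpha$ through smaller monomials can be multiplied by any monomial. In particular only finitely many sets occur as $B_t$. The maximum of $w(t)\cdot\alpha$ over $B_t$ is $M(t)$. Let $F(t)$ be its mean over $B_t$. Since greedy bases minimize both quantities, $M$ is continuous and $F$ is concave and piecewise linear. Wherever it exists, $F'(t)$ is the mean of $\alpha_n$ over $B_t$.

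For $j<n$ put $q_j=\lfloor w_j/t\rfloor+1$, so that $\xi=q_j\mathbf e_n-\mathbf e_j$ is positive in the $w(t)$-order. Consider the vector field on $Q^n$ given by $\partial x_j=x_n^{q_j}$ and $\partial x_l=0$ for $l\neq j$. It satisfies $\partial x^\alpha=\alpha_jx^{\alpha+\xi}$. Lemma \ref{exchange} therefore gives, for $\beta\in\N^n$,
\begin{equation}\label{stable}
\beta+q_j\mathbf e_n\in B_t\quad\Longrightarrow\quad\beta+\mathbf e_j\in B_t.
\end{equation}
Put $u=(q_1t,\dots,q_{n-1}t,t)$, and define $\lambda_t$ by $\vol\Sigma_u(\lambda_t)=\ell$. As $q_jt\leq w_j+t$, we have
\begin{equation}\label{lambdat}
\lambda_t\leq(1+t/w_{n-1})\Lambda(t)\leq2\Lambda(t),\qquad |u|\leq2|w|.
\end{equation}

If $\alpha\in B_t$, then by \eqref{stable} the set $B_t$ contains all lattice points of $\Sigma_u(t\alpha_n)$. Their number is at least the volume of this simplex. Hence
\begin{equation}\label{height}
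t\alpha_n\leq\lambda_t\leq2\Lambda(t)\qquad\text{for all }\alpha\in B_t.
\end{equation}

Let $\Omega_t=B_t+[0,1]^n$. It is a down-set of volume $\ell$.

\begin{lemma}\label{cubes}
The set $\Omega_t$ satisfies \eqref{move} with $m=n$ and $h=|u|$.
\end{lemma}

\begin{proof}
Suppose $y+(s/t)\mathbf e_n\in\alpha+[0,1]^n$ with $\alpha\in B_t$, and let $y'\in\Sigma_u(s-|u|)$. Put $\beta_j=\lceil y_j'\rceil$ for $j<n$. Then
$$\sum_{j<n}q_j\beta_j\leq s/t-1-y_n',\qquad\alpha_n\geq y_n+s/t-1.$$
So $\alpha^*=\alpha+\sum_{j<n}\beta_j(\mathbf e_j-q_j\mathbf e_n)$ has last coordinate at least $y_n+y_n'\geq0$. By \eqref{stable} it belongs to $B_t$. Finally $y+y'\leq\alpha^*+(1,\dots,1)$ coordinatewise, so $y+y'\in\Omega_t$.
\end{proof}

\subsection{A rough bound}

Choose general linear coordinates $z$ on $\C^n$. Then $Z_i'=Z_i\cap\{z_n=0\}$ satisfies $\ell_j(Z_i')=\ell_j(Z_i)$ for $j<n$. Put $M_0=\max_iM(Z_i',w')$.

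\begin{lemma}\label{rough}
For $0<t\leq w_n$ we have $M(t)\leq M_0+\ell t$ and $M(t)\leq M_0+3n\Lambda(t)$. Moreover,
$$M_0\leq3n\max_i\sum_{j=1}^{n-1}\big(j!\,\ell_j(Z_i)\,w_1\cdots w_j\big)^{1/j}.$$
\end{lemma}

\begin{proof}
On $Z_i$ let $x_n=z_n+i$, and let $x'=(x_1,\dots,x_{n-1})$ lift a tuple realizing $M(Z_i',w')$. By Nakayama's lemma, the monomials in $x'$ of weight at most $M_0$ generate $\cO_{Z_i}$ over $\C[x_n]$. The idempotents of $Q$ are polynomials in $x_n$, so the same monomials generate $Q$ over $\C[x_n]$. Only powers of $x_n$ below $\ell$ are needed. This proves the first inequality.

Using $B_t$ as a competitor for the weight $w(2t)$, we get $M(2t)\leq M(t)+2\Lambda(t)$ from \eqref{height}. Summing over $t/2,t/4,\dots$ and using the first inequality gives
$$M(t)\leq M_0+\frac{2\Lambda(t)}{2^{1/n}-1}\leq M_0+3n\Lambda(t).$$

So far we have used only that the weights are decreasing. We may therefore apply the last inequality to $Z_i'$, and then to its successive hyperplane sections. In dimension one, a scheme of length $\ell_1$ has $M\leq\ell_1w_1$. This gives the bound on $M_0$.
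\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Proposition \ref{primal}]
Put $E=M_0+|w|$. By Lemma \ref{rough} it suffices to show that
$$M(w_n)\leq(1+2\eta)\Lambda(w_n)+4nE/\kappa.$$
Define $t_0>0$ by $\Lambda(t_0)=E/\kappa$. For $t\leq\min(t_0,w_n)$, Lemma \ref{rough} gives $M(t)\leq4nE/\kappa$. So we may assume that $t_0<w_n$.

We first estimate the mean. Lemmas \ref{BM} and \ref{cubes}, together with \eqref{lambdat} and \eqref{height}, show that for almost all $t\leq w_n$,
$$tF'(t)\leq\min\Big\{2\Lambda(t),\ 2|w|+\frac{(1+\kappa)\Lambda(t)}{n+1}\Big\}\leq\frac{(1+\kappa)\Lambda(t)}{n+1}+2\sqrt{|w|\Lambda(t)}.$$
We have $F(0+)\leq M_0$ by Lemma \ref{rough}. Integration therefore gives
$$F(t)\leq M_0+\frac{(1+\kappa)n}{n+1}\Lambda(t)+4n\sqrt{|w|\Lambda(t)}.$$

Now let $t_0\leq t\leq w_n$ and write $\Lambda=\Lambda(t)$, so that $E\leq\kappa\Lambda$. The mean of $w(t)\cdot y$ over $\Omega_t$ is at most
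$$F(t)+|w|\leq\frac{n\Lambda}{n+1}+(2\kappa+4n\sqrt\kappa)\Lambda\leq\frac{n\Lambda}{n+1}+5n\sqrt\kappa\,\Lambda.$$
The integral of $(\Lambda-w(t)\cdot y)_+$ over the whole orthant is $\ell\Lambda/(n+1)$. It follows that
\begin{equation}\label{excess}
\int_{\Omega_t}\big(w(t)\cdot y-\Lambda\big)_+\,dy\leq5n\sqrt\kappa\,\ell\Lambda=\eta(\eta/4)^n\ell\Lambda.
\end{equation}

We claim that every $\alpha\in B_t$ satisfies
\begin{equation}\label{dichotomy}
t\alpha_n\leq\eta\Lambda\qquad\text{or}\qquad w(t)\cdot\alpha\leq(1+2\eta)\Lambda.
\end{equation}
Suppose that $t\alpha_n>\eta\Lambda$. We have $|u|\leq2\kappa\Lambda\leq\eta\Lambda/2$. So by Lemma \ref{cubes}, $\Omega_t$ contains
$$\alpha-(\eta\Lambda/t)\mathbf e_n+\Sigma_u(\eta\Lambda/2).$$
By \eqref{lambdat} this simplex has volume at least $(\eta/4)^n\ell$. On it, $w(t)\cdot y\geq w(t)\cdot\alpha-\eta\Lambda$. Then \eqref{excess} gives $w(t)\cdot\alpha-(1+\eta)\Lambda\leq\eta\Lambda$, which proves the claim.

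Finally consider the continuous function $G(t)=M(t)-(1+2\eta)\Lambda(t)$ on $[t_0,w_n]$. Suppose $G(t)>0$ for some $t<w_n$. By \eqref{dichotomy}, every element of $B_t$ of maximal weight has
$$\alpha_n\leq\eta\Lambda(t)/t=n\eta\Lambda'(t)\leq\Lambda'(t).$$
Using $B_t$ as a competitor for slightly larger values of $t$, we see that the upper right derivative of $M$ at $t$ is at most $\Lambda'(t)$. So $G$ decreases wherever it is positive. Hence $G(w_n)\leq\max\{0,G(t_0)\}\leq4nE/\kappa$.
\end{proof}

\section{Okounkov bodies in general coordinates}\label{bodies}

In this section $L$ is big. Fix a coordinate ball $U\subset\Amp(L)$ and a trivialization of $L$ over it.

\subsection{The general construction}

For a holomorphic germ $g:(\C^n,0)\to U$, let $v_\alpha(g)\in H^0(X,kL)^*$ send $s$ to the coefficient of $z^\alpha$ in $s\circ g$. It depends holomorphically on a finite jet of $g$. Let $\mathbb K$ be the union of the fields of meromorphic functions on the connected manifolds of finite jets of such germs. The $v_\alpha$ span $H^0(X,kL)^*\otimes\mathbb K$. Denote by $A_k(w)$ their greedy basis for the $w$-order.

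If $(v_\alpha(g))_{\alpha\in A_k(w)}$ is a basis, then $A_k(w)$ is exactly the set of least exponents of the series $s\circ g$, $s\neq0$. Consider the bounded holomorphic maps $g$ on the unit polydisc with $g(0)\in U$. They form a convex open subset of a Banach space. By Baire's theorem, a dense set of them are biholomorphic near $0$ and have this basis property for all $k$. We call such a $g$ \emph{very general} for $w$. The sets $A_k(w)$ thus define an Okounkov body $\Delta_w$ in the sense of Section \ref{okounkov}.

\begin{lemma}\label{generic}
\textup{(a)} The sets $A_k(w)$ and $\Delta_w$ are down-sets.

\textup{(b)} Suppose $\gamma\in\N^n$ precedes $\mathbf e_j$ in the $w$-order. If $y\in\R^n_{\geq0}$, $s\geq0$ and $y+s\mathbf e_j\in\Delta_w$, then $y+s\gamma\in\Delta_w$.

\textup{(c)} For any other weight $\tilde w$, the mean of $w\cdot y$ over $\Delta_w$ is at most its mean over $\Delta_{\tilde w}$.
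\end{lemma}

\begin{proof}
The infinitesimal change $\partial g=z^\gamma\,\partial g/\partial z_j$ defines a derivation of $\mathbb K$. If $\alpha-\gamma\in\N^n$, then
$$\partial v_\alpha=(\alpha_j-\gamma_j+1)\,v_{\alpha-\gamma+\mathbf e_j},$$
and otherwise $\partial v_\alpha=0$. By Lemma \ref{exchange}, $\beta+\mathbf e_j\in A_k(w)$ implies $\beta+\gamma\in A_k(w)$ for $\beta\in\N^n$. Iterating and letting $k\to\infty$ proves (b). The case $\gamma=0$ gives (a). Statement (c) holds because $A_k(\tilde w)$ is a basis and $A_k(w)$ minimizes the mean weight among bases.
\end{proof}

\subsection{Infinitesimal Okounkov bodies}

For the weight $\mathbf 1=(1,\dots,1)$ we get the infinitesimal Okounkov body $\Delta_{\mathbf 1}$. Put $b_j=\max\{s:s\mathbf e_j\in\Delta_{\mathbf 1}\}$. By Lemma \ref{generic}, $0<b_1\leq\dots\leq b_n$. The body contains the simplex with vertices $0$ and $b_j\mathbf e_j$, and lies in the box $\prod[0,b_j]$. So
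\begin{equation}\label{box}
b_1\cdots b_n\leq\vol(L)\leq n!\,b_1\cdots b_n.
\end{equation}

\begin{proposition}\label{rho}
If $L$ is ample, then $\rho_j(L)\leq n!\,b_1\cdots b_j$ for all $j$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and put $m_l=\lfloor\theta kb_l\rfloor$. For large $k$ we have $m_l\mathbf e_l\in A_k(\mathbf 1)$, by (O2) and Lemma \ref{generic}(a). Choose very general coordinates at a point $p$, and sections $s_l$ of $kL$ with least exponents $m_l\mathbf e_l$. Then $s_l$ has order $m_l$ at $p$. Its lowest homogeneous part is a nonzero multiple of $z_l^{m_l}$ modulo $(z_1,\dots,z_{l-1})$. It follows that the divisors of $s_{j+1},\dots,s_n$ meet properly at $p$.

Intersect these divisors successively, discarding at each step the components which miss $p$. Since $L$ is ample, we obtain an effective $j$-cycle of $L$-degree at most $k^{n-j}(L^n)$. Its multiplicity at $p$ is at least $m_{j+1}\cdots m_n$.

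The set of points admitting such a cycle is Zariski closed, by properness of the Chow variety and semicontinuity of multiplicity. It contains a dense subset of $U$, so it is all of $X$. At each point, some component of the cycle has ratio of degree to multiplicity at most that of the whole cycle. Letting $k\to\infty$ and $\theta\to1$ gives $\rho_j(L)\leq(L^n)/(b_{j+1}\cdots b_n)$. Now apply \eqref{box}.
\end{proof}

\subsection{Bodies close to a simplex}

\begin{proposition}\label{dual}
Let $T\geq2$ and $0<\kappa\leq1$, and put
\begin{equation}\label{weights}
w_1=\frac{T}{b_1},\qquad w_j=\frac1{b_j}\quad(1<j<n),\qquad w_n=\frac{\kappa}{b_n}.
\end{equation}
Let $\Lambda_L=(\vol(L)\,w_1\cdots w_n)^{1/n}$. Then $\Lambda_L\geq(T\kappa)^{1/n}$. If $\eta\in(0,1)$ satisfies $\eta^{n+1}\Lambda_L>(n+1)(n+4)$, then
$$\Sigma_w\big((1-\eta)\Lambda_L\big)\subset\Delta_w.$$
\end{proposition}

\begin{proof}
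For $2\leq\theta\leq T$, define $w(\theta)$ and $\Lambda(\theta)$ by the same formulas with $\theta$ in place of $T$. By \eqref{box},
$$(\theta\kappa)^{1/n}\leq\Lambda(\theta)\leq(n!\,\theta)^{1/n}\leq n\sqrt\theta.$$
Let $S(\theta)$ be the mean of $w(\theta)\cdot y$ over $\Delta_{w(\theta)}$. By Lemma \ref{generic}(c), $S$ is a minimum of affine functions, hence concave. Wherever it is differentiable, $\theta S'(\theta)$ is the mean of $w_1(\theta)y_1$ over $\Delta_{w(\theta)}$. Comparison with $\Delta_{\mathbf 1}\subset\prod[0,b_j]$ gives $S(\theta)\leq\theta+n-1$, and in particular $S(2+)\leq n+1$.

Fix $\theta$. For $j>1$ put $q_j=\lfloor w_1(\theta)/w_j\rfloor$, so that $q_j\mathbf e_j$ precedes $\mathbf e_1$. Set $u_1=w_1(\theta)$ and $u_j=w_1(\theta)/q_j$. Since $w_1(\theta)/w_j\geq\theta\geq2$, we have $u_j\leq(1+2/\theta)w_j$. By Lemma \ref{generic} and convexity, $\Delta_{w(\theta)}$ satisfies \eqref{move} with $m=1$ and $h=0$. Lemma \ref{BM} and (O1) give
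$$\theta S'(\theta)\leq\Big(1+\frac2\theta\Big)\frac{\Lambda(\theta)}{n+1}\leq\frac{\Lambda(\theta)}{n+1}+\frac{2}{\sqrt\theta}.$$
Integrating from $2$ to $T$, we get
$$S(T)\leq\frac{n\Lambda_L}{n+1}+n+4.$$

The simplex $\Sigma=\Sigma_w(\Lambda_L)$ has the same volume as $\Delta_w$. So the last inequality says that
$$\int_{\Delta_w\setminus\Sigma}(w\cdot y-\Lambda_L)\,dy+\int_{\Sigma\setminus\Delta_w}(\Lambda_L-w\cdot y)\,dy\leq(n+4)\vol\Sigma,$$
where both integrands are nonnegative. Suppose that some $y\in\Sigma_w((1-\eta)\Lambda_L)$ lies outside the down-set $\Delta_w$. Then $y+\Sigma_w(\eta\Lambda_L)\subset\Sigma\setminus\Delta_w$. This makes the second integral at least $\eta^{n+1}\Lambda_L\vol\Sigma/(n+1)$, contrary to the assumption on $\eta$.
\end{proof}

\section{Interpolation}\label{interpolation}

We prove Theorem \ref{C} in the form stated in Theorem \ref{D}. The ample case follows by Proposition \ref{rho}, after dividing $\delta$ by $n!$.

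\begin{proof}[Proof of Theorem \ref{C}]
Choose the constants in the following order:
$$\eta=\frac{\epsilon}{6n},\qquad\kappa=\Big(\frac{\eta(\eta/4)^n}{5n}\Big)^2,\qquad T=\frac1\kappa\Big(\frac{(n+5)^2}{\eta^{n+1}}\Big)^n,\qquad\delta=\frac1T\Big(\frac{\eta\kappa}{12n^3}\Big)^n.$$
They depend only on $n$ and $\epsilon$. Let $w$ be given by \eqref{weights}. Then $w_1\geq\dots\geq w_n$ and $w_n\leq\kappa w_{n-1}$.

By Proposition \ref{dual}, $\Lambda_L\geq1$ and $\Delta_w\supset\Sigma_w((1-\eta)\Lambda_L)$. Apply (O2) to a compact neighborhood of a small positive translate of $\Sigma_w((1-2\eta)\Lambda_L)$. Since $A_k(w)$ is a down-set, we obtain
\begin{equation}\label{P}
P_k:=\N^n\cap\Sigma_w\big((1-2\eta)k\Lambda_L\big)\subset A_k(w)
\end{equation}
for all large $k$. Choose $k_0$ such that for $k\geq k_0$ both \eqref{P} and $4n|w|/\kappa\leq\eta k$ hold.

Now let $k\geq k_0$, and suppose that
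$$j!\,\ell_j(Z_i)\leq\delta k^jb_1\cdots b_j\quad(j<n),\qquad n!\sum_i\ell_n(Z_i)\leq(1-\epsilon)k^n\vol(L).$$
For $j<n$ we have $w_1\cdots w_j=T/(b_1\cdots b_j)$. As $T\delta\leq1$, it follows that
$$\big(j!\,\ell_j(Z_i)\,w_1\cdots w_j\big)^{1/j}\leq(T\delta)^{1/n}k.$$
Also $\Lambda(Z,w)\leq(1-\epsilon)^{1/n}k\Lambda_L\leq(1-6\eta)k\Lambda_L$. Proposition \ref{primal} gives
$$M(Z,w)\leq(1-4\eta)k\Lambda_L+\frac{4n|w|}{\kappa}+\frac{12n^3}{\kappa}(T\delta)^{1/n}k\leq(1-2\eta)k\Lambda_L.$$
So the monomials $x^\alpha$, $\alpha\in P_k$, span $Q=\prod\cO_{Z_i}$ for all $x$ in a nonempty Zariski open subset of $Q^n$.

Every $x\in Q^n$ is the restriction of a tuple of polynomial maps $h_i:\C^n\to\C^n$ of some fixed large degree. Choose these maps generally. Then they are biholomorphic near $0$, the points $h_i(0)$ are distinct, and the elements $(z^\alpha\circ h_i|_{Z_i})_i$, $\alpha\in P_k$, span $Q$.

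Let $g$ be very general for $w$. By \eqref{P} there are sections $s_\alpha$ of $kL$, for $\alpha\in P_k$, with
$$s_\alpha\circ g=z^\alpha+\sum_{\beta>\alpha}c_{\alpha\beta}z^\beta.$$
Put $u=w+(\sigma,\sigma^2,\dots,\sigma^n)$ with $\sigma>0$ small. Then $u\cdot\beta>u\cdot\alpha$ whenever $\alpha\in P_k$ and $\beta>\alpha$. Let $D_\tau(z)=(\tau^{u_1}z_1,\dots,\tau^{u_n}z_n)$. As $\tau\downarrow0$,
$$\tau^{-u\cdot\alpha}\,s_\alpha\circ g\circ D_\tau\longrightarrow z^\alpha$$
locally uniformly on $\C^n$. Spanning is an open condition. Hence for small $\tau$ the maps $g_i=g\circ D_\tau\circ h_i$ form a placement in $\Amp(L)$ for which $H^0(X,kL)\to Q$ is surjective.
\end{proof}

\section{Prescribed singularities}

We now prove Theorem \ref{A}(ii), again in the form stated for big $L$. This completes the proofs of Theorems \ref{A} and \ref{D}.

\begin{proof}[Proof of Theorem \ref{A}\textup{(ii)}]
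Let $\delta$ be half of the constant found in Section \ref{interpolation} for $\epsilon/2$. Let $\varphi_i$ have coefficient $c_i$ and ideal $\fa_i$. Put $q_i=\lfloor kc_i\rfloor+1$, and let $Z_i$ be defined by $\fa_i^{q_i+1}$. By the definition of Samuel multiplicity,
$$\limsup_{k\to\infty}\frac{j!\,\ell_j(Z_i)}{k^j}\leq e_j(\varphi_i).$$
So for large $k$ the interpolation theorem applies to the $Z_i$. Fix such a $k$ and the resulting placement, and use $g_i$ as a chart at $p_i$.

Let $s_1,\dots,s_N$ be a basis of the sections of $kL$ which lie in $\fa_i^{q_i}$ for every $i$. Their images span $\fa_i^{q_i}/\fa_i^{q_i+1}$, so they generate $\fa_i^{q_i}$ by Nakayama's lemma. Let $\phi_L$ be a strictly positive metric which is smooth on $\Amp(L)$, and put
$$\psi_1=\frac{1-\theta}{k}\ln\sum_l|s_l|^2+\theta\phi_L.$$
For small $\theta>0$ we have $\mu_i:=(1-\theta)q_i/(kc_i)>1$ for all $i$. The metric $\psi_1$ is strictly positive, and $\psi_1=\mu_i\varphi_i+O(1)$ near $p_i$.

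Choose small disjoint coordinate balls $U_i$ around the $p_i$, such that $\psi_1$ and $\varphi_i$ are smooth on $\overline{U_i}\setminus\{p_i\}$. For a large constant $C$ define
$$\psi=\begin{cases}\widetilde\max(\psi_1,\ \varphi_i+|z|^2-C)&\text{on }U_i,\\ \widetilde\max(\psi_1,\ \phi_L-C)&\text{on }X\setminus\bigcup U_i.\end{cases}$$
Both expressions equal $\psi_1$ near $\partial U_i$. So $\psi$ is a strictly positive metric, smooth on $\Amp(L)\setminus\{p_1,\dots,p_r\}$. Since $\mu_i>1$, it equals $\varphi_i+|z|^2-C$ near $p_i$.
\end{proof}

\section{K\"ahler embeddings}

For $0<a_1\leq\dots\leq a_n$ put $u_a=\ln\max_j|z_j|^{2a_j}$. Suppose that $a$ is rational, and write $a_j=cm_j$ with $m_j\in\N$. Up to a bounded term, $u_a$ is then the singularity with coefficient $c$ and ideal $(z_1^{m_1},\dots,z_n^{m_n})$. On a general $j$-plane, $z_1,\dots,z_j$ are coordinates and the first $j$ generators form a reduction of this ideal. So the $j$th Lelong number is $a_1\cdots a_j=e_j(a)$.

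\begin{proof}[Proof of Theorem \ref{B}]
(i) Choose a rational increasing vector $a'$ with $0<a_j'<a_j$ for all $j$. Then $\phi-u_{a'}\to\infty$ at infinity. Pick $C$ such that $u_{a'}+C>\phi$ on the unit sphere. Let $v=u_{a'}+C$ on the unit ball, and $v=\max(u_{a'}+C,\phi)$ outside it. Then $v$ is psh, and $v-\phi$ has compact support in some ball $B_R$.

Embed $(B_R,dd^c\phi)$ into $(X,dd^c\psi)$, where $\psi$ is a smooth positive metric of $L$. Adding $v-\phi$ to $\psi$ on the image gives a singular positive metric with singularity $u_{a'}$. By Theorem \ref{A}(i), $e_j(a')\leq\rho_j(L)$. Now let $a'\to a$.

(ii) Let $\delta$ be half of the constant of Theorem \ref{A}(ii) for $\epsilon/2$. Increase every $a^i_j$ slightly to a rational number, keeping the entries in order. We may then assume that $u_{a^i}-\phi_i\to\infty$ at infinity, and that Theorem \ref{A}(ii) applies to the singularities $u_{a^i}$. Let $\psi$ be the resulting metric. We remove its poles one at a time, by the gluing used in \cite{WN}.

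Fix $i$ and write $a=a^i$. In the chart at $p_i$ we have $|\psi-u_a|\leq C_0$ for some $C_0$. Given $R$, choose $C_1$ and then $R'>R$ such that
$$\phi_i+C_1>u_a+C_0+1\ \text{ on }\overline{B_R},\qquad\phi_i+C_1<u_a-C_0-1\ \text{ on }\partial B_{R'}.$$
Let $D_\tau(z)=(\tau^{1/a_1}z_1,\dots,\tau^{1/a_n}z_n)$, so that $u_a\circ D_\tau=u_a+\ln\tau^2$. For small $\tau>0$ the set $D_\tau(\overline{B_{R'}})$ lies in an arbitrarily small neighborhood of $p_i$. On this set replace $\psi$ by
$$\widetilde\max\big(\psi,\ \phi_i\circ D_\tau^{-1}+C_1+\ln\tau^2\big).$$
This equals $\psi$ near the boundary, and equals the second entry on $D_\tau(B_R)$.

After doing this for every $i$ we have a smooth positive metric of $L$. Its curvature form lies in $c_1(L)$, and the maps $g_i\circ D_\tau$ are disjoint K\"ahler embeddings of the balls $(B_R,dd^c\phi_i)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000).

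\bibitem{AI} F. Ambro and A. Ito, \emph{Successive minima of line bundles}, arXiv:1901.09341.

\bibitem{Bou} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{BouOk} S. Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque 361 (2014).

\bibitem{CG} D. Coman and V. Guedj, \emph{Quasiplurisubharmonic Green functions}, J. Math. Pures Appl. 92 (2009).

\bibitem{Dem} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. 37 (1993).

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Evans} J. D. Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings}, arXiv:2605.27574.

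\bibitem{FL} M. Fulger and V. Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Guth} L. Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. 172 (2008).

\bibitem{Ito13} A. Ito, \emph{Okounkov bodies and Seshadri constants}, Adv. Math. 241 (2013).

\bibitem{Ito} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem{Kaveh} K. Kaveh, \emph{Toric degenerations and symplectic geometry of smooth projective varieties}, J. London Math. Soc. 99 (2019).

\bibitem{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem{Kuchle} O. K\"uchle, \emph{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier 46 (1996).

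\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ecole Norm. Sup. 42 (2009).

\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).

\bibitem{OAI} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces} and \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprints, 2026, github.com/openai/math.

\bibitem{Shustin} E. Shustin, \emph{Analytic order of singular and critical points}, arXiv:math/0209043.

\bibitem{WN} D. Witt Nystr\"om, \emph{Canonical growth conditions associated to ample line bundles}, Duke Math. J. 167 (2018).

\bibitem{WN2} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, preprint, 2015.

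\end{thebibliography}

\end{document}
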